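\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\C}{\mathsf C}
\newcommand{\eg}{\operatorname{eg}}
\renewcommand{\hat}{\widehat}

\title{A Bound of $2g+4$ on the Weisfeiler-Leman Dimension of Graphs of Euler Genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weisfeiler-Leman (WL) dimension of a graph is the least $k$ such that $k+1$ variables suffice to define the graph in first-order logic with counting.

Grohe and Kiefer proved that graphs of Euler genus $g$ have WL dimension at most $4g+3$, and they suggested that $3g+3$ or even $2g+3$ might be attainable.

We prove the bound $2g+4$. The proof is short and rests on the observation that a set of vertices which colour refinement cannot resolve contains two disjoint connected subgraphs, each adjacent to the whole neighbourhood of the set. The same observation shows that graphs without a $K_{3,h}$ minor have WL dimension at most $2h$.
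\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) tests graphs for isomorphism by repeatedly refining a colouring of the $k$-tuples of vertices. The case $k=1$ is colour refinement, and the case $k=2$ goes back to Weisfeiler and Leman~\cite{WL}. By results of Immerman and Lander~\cite{IL} and of Cai, F\"urer, and Immerman~\cite{CFI}, $k$-WL has the same distinguishing power as $\C^{k+1}$, first-order logic with counting quantifiers and $k+1$ variables.

The \emph{WL dimension} of a graph is the least $k$ for which $k$-WL tells it apart from every non-isomorphic graph. It can be linear in the number of vertices~\cite{CFI}, but Grohe showed that it is bounded on graphs of bounded genus~\cite{Gro00} and on every proper minor-closed class~\cite{Gro17}. Good explicit bounds are known for only a few of these classes. For planar graphs, Kiefer, Ponomarenko, and Schweitzer~\cite{KPS} obtained the bound $3$, and a recent preprint of Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela~\cite{GMRV} lowers it to the optimal value $2$. For graphs of Euler genus $g$, the best bound so far has been $4g+3$, due to Grohe and Kiefer~\cite{GK}. They also proved $2g+3$ for orientable surfaces of Euler genus $g$, and they expressed the belief that the general bound could be lowered to $3g+3$ or even $2g+3$. We halve the coefficient of $g$.

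\begin{theorem}\label{thm:main}
Every graph of Euler genus $g$ has WL dimension at most $2g+4$.
\end{theorem}

For every $g\ge1$ this is less than $4g+3$ and at most $3g+3$. It misses the more optimistic target $2g+3$ by one, so on orientable surfaces the bound of \cite{GK} remains better by one.

Graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor. Our second result is that excluding such a minor is already enough for a linear bound. The classes in question have unbounded genus for $h\ge3$, and linear growth in $h$ is unavoidable by \cite{CFI}.

\begin{theorem}\label{thm:k3h}
Let $h\ge2$. Every graph without a $K_{3,h}$ minor has WL dimension at most $2h$.
\end{theorem}

Both theorems hold for coloured graphs as well.

The proof in \cite{GK} defines a system of shortest paths that contains a non-contractible cycle and cuts the surface along it. We do not define any curves. Instead we study \emph{ambiguous sets}, which colour refinement cannot resolve even if all other vertices are individualised. We shrink a region of the surface for as long as it contains an ambiguous set. Once the region is minimal, its $b$ neighbours and one further vertex determine all of it. Its neighbours also give rise to a $K_{3,b}$ minor, so removing the region lowers the Euler genus by at least $(b-2)/2$. We then show that only $b-2$ of the neighbours need to be kept in variables, which makes the cost two variables per unit of genus.

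Several ingredients have precedents. Grohe, Neuen, and Wiebking~\cite{GNW} extracted minors from stable colourings with large classes by finding disjoint trees that meet every class. Closest to our work, Neuen~\cite{Neu} found three such trees for 2-WL colourings whose classes have size at least three, and used them for isomorphism testing of $K_{3,h}$-minor-free graphs. Lemma~\ref{lem:two} is a counterpart for colour refinement and classes of size at least two. Replacing pieces behind 2-separators by coloured edges is a technique from \cite{KPS,KN}. Ambiguous sets are a special kind of the forts known from zero forcing~\cite{FH}.

\subsection*{Outline of the Paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:logic} provides the logical tools, and Section~\ref{sec:wl} recalls what we need about the WL algorithm. Section~\ref{sec:amb} contains the graph theory. Theorems~\ref{thm:main} and~\ref{thm:k3h} are proved in Sections~\ref{sec:main} and~\ref{sec:k3h}.

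\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite, simple, and undirected. A \emph{coloured graph} carries colours on its vertices and on the two orientations of each edge, and isomorphisms preserve them. For $W\subseteq V(G)$, we write $G[W]$ for the induced subgraph, $G\setminus W$ for $G[V(G)\setminus W]$, and $N(W)$ for the set of vertices outside $W$ with a neighbour in $W$. We say that $W$ is \emph{adjacent} to the vertices of $N(W)$, and that $W$ is \emph{connected} if $G[W]$ is non-empty and connected. Components are regarded as vertex sets. A tuple of vertices also stands for the set of its entries.

\subsection{Topology}
We refer to \cite{MT} for graphs on surfaces. A closed surface of Euler characteristic $\chi$ has \emph{Euler genus} $2-\chi$. For a surface with boundary we first cap each boundary circle with a disk. The Euler genus $\eg(G)$ of a graph is the least Euler genus of a closed surface in which $G$ embeds. It does not increase when passing to a minor.

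\begin{fact}[see {\cite[Chapter 4]{MT}}]\label{fact:sum}
If $G_1$ and $G_2$ are disjoint, then $\eg(G_1\cup G_2)=\eg(G_1)+\eg(G_2)$. If they share exactly one edge and its two ends, then $\eg(G_1\cup G_2)\le\eg(G_1)+\eg(G_2)$.
\end{fact}

The next fact follows from Euler's formula, since every facial walk has length at least $4$.

\begin{fact}\label{fact:euler}
Let a connected bipartite multigraph with $n$ vertices and $m\ge1$ edges be embedded in a surface of Euler genus $g$, with no facial walk of length $2$. Then $m-2n\le 2g-4$.
\end{fact}

\section{Finite Variable Logic with Counting}\label{sec:logic}

As usual, we may take $\C^k$ to consist of the formulae of first-order logic with counting quantifiers in which every subformula has at most $k$ free variables. For tuples of length at most $k$, we write $(G,\bar u)\equiv^k(\hat G,\hat u)$ if $\bar u$ in $G$ and $\hat u$ in $\hat G$ satisfy the same $\C^k$-formulae. The equivalence classes are called \emph{types}, and the type of $\bar w$ \emph{over} $\bar u$ is the type of $\bar u\bar w$. The logic $\C^k$ \emph{identifies} $G$ if $G\equiv^k\hat G$ implies $G\cong\hat G$.

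We only compare graphs of the same order with the same set of colours. Hence every type is defined by a single formula, and our formulae may depend on the order. The following facts are standard; compare \cite[Section 3]{GK}.

\begin{fact}\label{fact:logic}
Let $k\ge3$ and $(G,\bar u)\equiv^k(\hat G,\hat u)$.
\begin{enumerate}
\item[(a)] Corresponding subtuples of $\bar u$ and $\hat u$ are equivalent. If $|\bar u|<k$, there is a bijection $\beta\colon V(G)\to V(\hat G)$ with $(G,\bar u,w)\equiv^k(\hat G,\hat u,\beta(w))$ for all $w$.
\item[(b)] Let $|\bar u|\le k-3$, and fix a set of types over $\bar u$. A $\C^k$-formula in $\bar u,w,w'$ expresses that there is a path from $w$ to $w'$ whose internal vertices have types in this set. In particular, connectivity in $G\setminus\bar u$ is expressible.
\item[(c)] Let $|\bar u|\le k-2$. Suppose the vertices, edges, and colours of a graph $G^*$ are defined from the types of vertices and pairs of $G$ over $\bar u$, and $\hat G^*$ is defined from $(\hat G,\hat u)$ in the same way. Then every $\C^{k-|\bar u|}$-formula about $G^*$ translates into a $\C^k$-formula about $(G,\bar u)$. In particular, $G^*\equiv^{k-|\bar u|}\hat G^*$.
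\item[(d)] If $(G,w)\equiv^k(\hat G,\hat w)$, then the components of $w$ and $\hat w$ induce $\equiv^k$-equivalent graphs.
\end{enumerate}
\end{fact}

We call (a) the \emph{extension property}. Given tuples $\bar u$ and $\hat u$, we say that $W\subseteq V(G)$ and $\hat W\subseteq V(\hat G)$ are \emph{isomorphic over the parameters} if $\bar u\mapsto\hat u$ extends to an isomorphism from $G[W\cup\bar u]$ to $\hat G[\hat W\cup\hat u]$.

\begin{definition}
Let $W\subseteq V(G)$ be connected, and let $\bar x$ list $N(W)$. The set $W$ is \emph{$k$-settled} if $|\bar x|\le k-3$ and the following holds. Whenever $w\in W$ and $(G,\bar x,w)\equiv^k(\hat G,\hat x,\hat w)$, the set $W$ and the component of $\hat w$ in $\hat G\setminus\hat x$ are isomorphic over the parameters.
\end{definition}

The isomorphism is not required to map $w$ to $\hat w$.

\begin{lemma}\label{lem:conj}
Let $|\bar u|\le k-3$, $w\notin\bar u$, and $(G,\bar u,w)\equiv^k(\hat G,\hat u,\hat w)$. Let $W$ and $\hat W$ be the components of $w$ in $G\setminus\bar u$ and of $\hat w$ in $\hat G\setminus\hat u$.
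\begin{enumerate}
\item There is a bijection $W\to\hat W$ that preserves types over the parameters. In particular, $N(W)$ and $N(\hat W)$ are corresponding subtuples of $\bar u$ and $\hat u$.
\item If $W$ is $k$-settled, then so is $\hat W$, and the two sets are isomorphic over the parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the extension property to $\bar uw$. By Fact~\ref{fact:logic}(b), the resulting bijection maps $W$ onto $\hat W$. This proves (1).

For (2), we may assume by (1) that $\bar u$ lists $N(W)$, and then the isomorphism exists by definition. Suppose that a vertex of $\hat W$ has the same type over the parameters as a vertex $z$ of a third graph. By (1), so does a vertex of $W$. Hence $\hat W$ and the component of $z$ are both isomorphic to $W$ over the parameters, and $\hat W$ is $k$-settled.
\end{proof}

\begin{lemma}\label{lem:induct}
Let $W$ be connected, $\ell\ge3$, and $|N(W)|+\ell\le k$. If $\C^\ell$ identifies $G[W]$ under every colouring, then $W$ is $k$-settled.
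\end{lemma}

\begin{proof}
Let $\bar x$ list $N(W)$, let $w\in W$, and let $(G,\bar x,w)\equiv^k(\hat G,\hat x,\hat w)$. Colour the vertices and arcs of $G\setminus\bar x$ and $\hat G\setminus\hat x$ by their types over the parameters. By Fact~\ref{fact:logic}(c) and (d), the coloured components of $w$ and $\hat w$ are $\equiv^\ell$-equivalent, and hence isomorphic. The colours ensure that they are isomorphic over the parameters.
\end{proof}

The next lemma removes settled sets from a graph. Its point is that the vertices of $S$ do not use up any variables in the remaining graph.

\begin{lemma}[Replacement Lemma]\label{lem:replace}
Let $\bar u$ be a tuple and $S$ a set of at most two further vertices of $G$, with $|\bar u|+|S|\le k-3$. Let $Y$ be a union of $k$-settled components of $G\setminus(\bar u\cup S)$, each adjacent to all of $S$. Let $G^-$ be the graph $G\setminus(\bar u\cup Y)$, with the two vertices of $S$ made adjacent if $|S|=2$. Suppose that
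\begin{enumerate}
\item[(i)] no vertex of $Y$ has the same type over $\bar u$ as a vertex of $S$, and
\item[(ii)] $\C^{k-|\bar u|}$ identifies every non-empty minor of $G^-$ under every colouring.
\end{enumerate}
Then $\C^k$ identifies $G$.
\end{lemma}

\begin{proof}
Let $G\equiv^k\hat G$, and choose $\hat u$ with $(G,\bar u)\equiv^k(\hat G,\hat u)$. Let $T\subseteq V(G)$ and $\hat T\subseteq V(\hat G)$ consist of the vertices whose type over the parameters occurs in $Y$. By (i), $T\cap S=\emptyset$, so the components of $G[Y]$ are components of $G[T]$.

We first show that every component of $G[T]$ is $k$-settled and has exactly $|S|$ neighbours outside $\bar u$. Let $w\in T$, let $w_0\in Y$ have the same type over $\bar u$, and let $\bar s$ list $S$. By the extension property there is a tuple $\bar z$ with $(G,\bar u,\bar s,w_0)\equiv^k(G,\bar u,\bar z,w)$. Its entries lie outside $T$. By Lemma~\ref{lem:conj}, the component of $w$ in $G\setminus(\bar u\cup\bar z)$ is contained in $T$, is $k$-settled, and is adjacent to all of $\bar z$. It is therefore the component of $w$ in $G[T]$. The same argument applies to $\hat G[\hat T]$.

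Define $G^*$ on the vertex set $V(G)\setminus(\bar u\cup T)$ by joining two vertices if $G$ contains a path between them whose internal vertices, if any, lie in $T$. Colour the vertices and arcs of $G^*$ by their types over $\bar u$. Define $\hat G^*$ in the same way. The graph $G^*$ is a minor of $G^-$: delete each component of $G[T\setminus Y]$ or, if $|S|=2$, contract it into one of its two neighbours. By Fact~\ref{fact:logic}(b), (c) and by (ii), there is an isomorphism $\varphi\colon G^*\to\hat G^*$. Together with $\bar u\mapsto\hat u$, it gives an isomorphism from $G\setminus T$ to $\hat G\setminus\hat T$.

It remains to extend $\varphi$ to $T$. Say that a component of $G[T]$ is \emph{attached to} $\bar z$ if $\bar z$ lists its neighbours outside $\bar u$. Such a tuple $\bar z$ is empty, a vertex of $G^*$, or an arc of $G^*$. Therefore $(G,\bar u,\bar z)\equiv^k(\hat G,\hat u,\varphi(\bar z))$. Let $\beta$ be a bijection given by the extension property for these tuples. By Fact~\ref{fact:logic}(b), a vertex $w$ lies in a component attached to $\bar z$ if and only if $\beta(w)$ lies in a component of $\hat G[\hat T]$ attached to $\varphi(\bar z)$. In that case, by Lemma~\ref{lem:conj}, the two components are isomorphic over $\bar u\bar z\mapsto\hat u\varphi(\bar z)$. Since $\beta$ is a bijection, each isomorphism type of component is attached to $\bar z$ as often as to $\varphi(\bar z)$. We can thus match the components and extend $\varphi$ to an embedding of $G$ as an induced subgraph of $\hat G$. The two graphs have the same order, so this is an isomorphism.
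\end{proof}

Taking $S=\emptyset$ and $Y=V(G)\setminus\bar u$ gives the following special case.

\begin{lemma}\label{lem:all}
If $|X|\le k-3$ and every component of $G\setminus X$ is $k$-settled, then $\C^k$ identifies $G$.
\end{lemma}

\section{The WL Dimension}\label{sec:wl}

We use the WL algorithm only through the following two results.

\begin{theorem}[\cite{CFI,IL}]\label{thm:corr}
Let $k\ge1$. A coloured graph has WL dimension at most $k$ if and only if $\C^{k+1}$ identifies it.
\end{theorem}

\begin{theorem}[\cite{KPS}]\label{thm:planar}
Every coloured planar graph is identified by $\C^4$.
\end{theorem}

In Section~\ref{sec:k3h} we also need colour refinement relative to a tuple $\bar a$ of distinct vertices. The entry $a_i$ has colour $i$ in every round. Every other vertex starts with colour $0$, and its colour in round $r+1$ is the pair formed by its colour and the multiset of the colours of its neighbours in round $r$. Let $\chi_{\bar a}(w)$ be the sequence of all colours of $w$. Two vertices outside $\bar a$ with the same value of $\chi_{\bar a}$ have equally many neighbours of each value. If $|\bar a|\le k-2$, then the type of $w$ over $\bar a$ determines $\chi_{\bar a}(w)$.

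\section{Ambiguous Sets and Territories}\label{sec:amb}

The two notions introduced in this section ignore the colours of $G$.

\begin{definition}
An \emph{ambiguous set} of $G$ is a non-empty set $Z\subseteq V(G)$ together with a partition into \emph{cells} of size at least two such that
\begin{enumerate}
\item for any two cells $A,A'$, possibly equal, all vertices of $A$ have the same number of neighbours in $A'$;
\item every vertex outside $Z$ is adjacent to all or to none of the vertices of each cell.
\end{enumerate}
The \emph{cell graph} has the cells as its vertices, and two cells are adjacent if $G$ has an edge between them. The ambiguous set is \emph{indecomposable} if its cell graph is connected.
\end{definition}

The cells in any one component of the cell graph form an indecomposable ambiguous set. If $Z$ is indecomposable, then every component of $G[Z]$ meets every cell and is therefore adjacent to all of $N(Z)$.

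\begin{lemma}\label{lem:rigid}
Let $W$ be connected with $|N(W)|\le k-3$, and let $v\in W$. If $W\setminus\{v\}$ contains no ambiguous set, then $W$ is $k$-settled.
\end{lemma}

\begin{proof}
Let $\bar x$ list $N(W)$, and partition $W$ according to the types over $\bar xv$. By Fact~\ref{fact:logic}(b), no type occurs both inside and outside $W$. Since $|\bar x|+3\le k$, the type of a vertex determines its number of neighbours of each type. Hence the classes of size at least two, if there were any, would form an ambiguous set in $W\setminus\{v\}$. So each vertex of $W$ is the only vertex of its type over $\bar xv$.

Now let $w\in W$ and $(G,\bar x,w)\equiv^k(\hat G,\hat x,\hat w)$, and let $\hat W$ be the component of $\hat w$ in $\hat G\setminus\hat x$. By Lemma~\ref{lem:conj}, some $\hat v\in\hat W$ satisfies $(G,\bar x,v)\equiv^k(\hat G,\hat x,\hat v)$. A bijection $\beta$ given by the extension property for these tuples maps $W$ onto $\hat W$. Let $w_1,w_2\in W$. When we extend $(\bar x,v,w_1)$ by $w_2$, the matching extension of $(\hat x,\hat v,\beta(w_1))$ must be $\beta(w_2)$, the only vertex of the right type. Thus $\beta$ preserves edges and colours, and it is an isomorphism over the parameters.
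\end{proof}

The following lemma is the basis of both theorems.

\begin{lemma}\label{lem:two}
Every indecomposable ambiguous set $Z$ contains two disjoint connected sets $R$ and $B$ that each meet every cell. In particular, $R$ and $B$ are both adjacent to all of $N(Z)$.
\end{lemma}

\begin{proof}
Let $A_0$ be a smallest cell, and root a spanning tree of the cell graph at $A_0$. For each cell $A$, put $\mu_A=2|A|/|A_0|$, so that $\mu_A\ge2$. Going down the tree, we choose disjoint sets $R_A,B_A\subseteq A$ with
\begin{equation}\label{eq:inv}
|R_A|\ge\mu_A/3,\qquad |B_A|\ge\mu_A/3,\qquad |R_A|+|B_A|\ge\mu_A .
\end{equation}
At the root, let $R_{A_0}$ and $B_{A_0}$ consist of one vertex each.

Let $A'$ be a child of $A$. The bipartite graph between $A$ and $A'$ is biregular and has an edge. By counting edges, every $P\subseteq A$ has at least $|P|\,|A'|/|A|$ neighbours in $A'$. Let $N_R$ and $N_B$ be the sets of neighbours of $R_A$ and $B_A$ in $A'$, and put $m=|N_R\cup N_B|$ and $t=\lceil\mu_{A'}/3\rceil$. Then \eqref{eq:inv} gives
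\[
|N_R|\ge t,\qquad |N_B|\ge t,\qquad m\ge\mu_{A'}.
\]
Moreover $m\ge2t$. For $t=1$ this holds because $\mu_{A'}\ge2$. For $t\ge2$ we have $\mu_{A'}>3t-3$, and hence $m\ge3t-2\ge2t$.

We can partition $N_R\cup N_B$ into $R_{A'}\subseteq N_R$ and $B_{A'}\subseteq N_B$ so that $|R_{A'}|$ is any prescribed integer between $m-|N_B|$ and $|N_R|$. As $m-|N_B|\le m-t$ and $|N_R|\ge t$, this range contains an integer between $t$ and $m-t$. With that choice, \eqref{eq:inv} holds for $A'$.

Let $R=\bigcup_A R_A$ and $B=\bigcup_A B_A$. Each vertex of $R$ outside the root cell has a neighbour in $R$ in the parent cell, and $R$ has a single vertex in the root cell. So $R$ is connected, and likewise $B$ is connected. By \eqref{eq:inv}, both meet every cell.
\end{proof}

We now bring in the surface. For the rest of this section we assume the following.

\begin{assumption}
$G$ is connected, has an ambiguous set, and is embedded in a surface $\mathbf S$ of Euler genus $g$.
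\end{assumption}

For a non-empty set $Y\subseteq V(G)$, let $G_Y$ be the embedded subgraph formed by the edges with at least one end in $Y$. Its vertex set is $Y\cup N(Y)$.

\begin{definition}
The set $Y$ is a \emph{territory} if some face of $G_Y$ has all of $N(Y)$ on its boundary. A territory is \emph{critical} if it contains an ambiguous set and is inclusion-minimal among the territories that do.
\end{definition}

Since $V(G)$ is a territory, a critical territory exists.

\begin{lemma}\label{lem:territory}
Let $Y$ be a critical territory and $X=N(Y)$.
\begin{enumerate}
\item Some vertex $v\in Y$ lies in every ambiguous set contained in $Y$.
\item There are disjoint connected sets $R,B\subseteq Y$, each adjacent to all of $X$.
\item Every component of $G[Y]$ is adjacent to all of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf f$ be a face of $G_Y$ with $X$ on its boundary. For a non-empty set $Y'\subseteq Y$, the face $\mathbf f$ is contained in a face of $G_{Y'}$. Hence $Y'$ is a territory whenever $N(Y')$ lies on the boundary of $\mathbf f$.

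If $v\in Y$ lies on the boundary of $\mathbf f$, this applies to $Y'=Y\setminus\{v\}$. By minimality, $v$ then lies in every ambiguous set contained in $Y$. The boundary of $\mathbf f$ contains an edge, and every edge of $G_Y$ has an end in $Y$. This proves (1).

Let $Z\subseteq Y$ be an indecomposable ambiguous set. Each $x\in X$ is an end of an edge on the boundary of $\mathbf f$. The other end of this edge is in $Y$, and hence in $Z$. Thus $X\subseteq N(Z)$, and (2) follows from Lemma~\ref{lem:two}.

The union of the components of $G[Y]$ that meet $Z$ is a territory, so it equals $Y$. Every component of $G[Z]$ is adjacent to all of $X$, which proves (3).
\end{proof}

\begin{lemma}[Territory Lemma]\label{lem:genus}
Let $Y$ be a critical territory and $X=N(Y)$. There is an integer $d$ with $0\le d\le g$ such that
\begin{enumerate}
\item $\eg\big(G\setminus(X\cup Y)\big)\le g-d$;
\item $|X|\le2d+2$;
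\item if $|X|>2d$ and $x,x'\in X$ are distinct, then deleting $Y$ and $X\setminus\{x,x'\}$ from $G$ and making $x$ and $x'$ adjacent yields a graph of Euler genus at most $g-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=|X|$. If $b=0$, then $Y=V(G)$ and we take $d=0$. So let $b\ge1$. By Lemma~\ref{lem:territory}(3), the graph $G_Y$ is connected. Let $\mathbf N$ be a thin regular neighbourhood of $G_Y$ in $\mathbf S$. Removing the interior of $\mathbf N$ leaves compact surfaces $\mathbf F_1,\dots,\mathbf F_m$, one for each face of $G_Y$. Let $\mathbf F_1$ belong to a face with $X$ on its boundary. Say $\mathbf F_i$ has Euler genus $g_i$ and $c_i\ge1$ boundary circles. These circles correspond to the facial walks of that face.

Capping all boundary circles of $\mathbf N$ with disks gives a closed surface $\mathbf S_0$, of Euler genus $g_0$ say, in which $G_Y$ is embedded. Adding up Euler characteristics gives $g=g_0+\sum_{i\ge1}\big(g_i+2(c_i-1)\big)$. We set
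\[
d=g-\sum_{i\ge1}g_i=g_0+2\sum_{i\ge1}(c_i-1).
\]
Every component of $G\setminus(X\cup Y)$ lies in a face of $G_Y$, so (1) follows from Fact~\ref{fact:sum}.

For (2) we work in $\mathbf S_0$. Put a new vertex into each of the $c_1$ disks that replace $\mathbf F_1$, and join each vertex of $X$ to one of these new vertices. Contract the sets $R$ and $B$ of Lemma~\ref{lem:territory} to single vertices, and keep one edge from each vertex of $X$ to each of them. Delete the rest of $G_Y$ and any isolated new vertices. The result is a simple connected bipartite graph $K$ in $\mathbf S_0$ with $3b$ edges and at most $b+c_1+2$ vertices. By Fact~\ref{fact:euler},
\begin{equation}\label{eq:b}
b\le2g_0+2c_1\le2d+2-2\sum_{i\ge1}(c_i-1).
\end{equation}
This proves (2).

For (3), suppose $b>2d$. By \eqref{eq:b}, all $c_i$ equal $1$, and hence $d=g_0$. We claim that no facial walk of $G_Y$ contains occurrences of $x,x',x,x'$ in this cyclic order. Suppose the walk of $\mathbf F_i$ does. We modify $K$ so that a vertex $p$ in the disk that replaces $\mathbf F_i$ has four edges to these occurrences.
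\begin{itemize}
\item If $i=1$, let $p$ be the vertex already placed in this disk, and use the four edges instead of its two edges to $x$ and $x'$. We get $3b+2$ edges and $b+3$ vertices.
\item If $i\ne1$, let $p$ be an additional vertex. We get $3b+4$ edges and $b+4$ vertices.
\end{itemize}
In either case, the only parallel edges are among the four edges just drawn, and two parallel edges are never consecutive around $p$. So no facial walk has length $2$. Fact~\ref{fact:euler} gives $b-4\le2g_0-4$, that is, $b\le2d$. This contradiction proves the claim.

By the claim, the occurrences of $x$ and those of $x'$ lie in two disjoint arcs of the boundary circle of $\mathbf F_i$, for each $i$. Let $L_i$ be the subgraph induced by $x$, $x'$, and the vertices of $G\setminus(X\cup Y)$ in the $i$-th face, with $x$ and $x'$ made adjacent. Cap $\mathbf F_i$ with a disk and draw the edge $xx'$ inside it. The other edges of $L_i$ at $x$ and at $x'$ leave $\mathbf F_i$ through the two disjoint arcs, so they can be continued in the disk without crossings. Thus $\eg(L_i)\le g_i$. The graph in (3) is obtained by gluing $L_1,\dots,L_m$ along the edge $xx'$. By Fact~\ref{fact:sum}, its Euler genus is at most $\sum_{i\ge1}g_i=g-d$.
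\end{proof}

\section{Upper Bound on the WL Dimension}\label{sec:main}

By Theorem~\ref{thm:corr}, Theorem~\ref{thm:main} is equivalent to the statement that $\C^{2\eg(G)+5}$ identifies $G$. We prove this for all coloured graphs $G$ by induction on the number of vertices. Planar graphs are covered by Theorem~\ref{thm:planar}, so we work under the following assumption.

\begin{assumption}\label{ass:ind}
$G$ is a coloured graph of Euler genus $g\ge1$, and $k=2g+5$. Every coloured graph $H$ with fewer vertices than $G$ is identified by $\C^{2\eg(H)+5}$.
\end{assumption}

Throughout this section, \emph{settled} means $k$-settled.

\begin{lemma}\label{lem:2conn}
If $G$ is not 2-connected, then $\C^k$ identifies $G$.
\end{lemma}

\begin{proof}
If $G$ is disconnected, its components are settled by Lemma~\ref{lem:induct}, and Lemma~\ref{lem:all} applies with $X=\emptyset$.

Otherwise $G$ has a cut vertex, and hence at least two end-blocks, that is, blocks that contain exactly one cut vertex. Removing the cut vertex from each of two end-blocks leaves two disjoint connected sets. By Fact~\ref{fact:sum}, one of them, say $W$, induces a graph of Euler genus at most $g-1$. Let $z$ be the unique neighbour of $W$. By Lemma~\ref{lem:induct} with $\ell=k-2$, the set $W$ is settled.

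We apply Lemma~\ref{lem:replace} with $\bar u$ empty, $S=\{z\}$, and $Y=W$. Condition (i) holds because $z$ is a cut vertex, no vertex of $W$ is one, and being a cut vertex is expressible in $\C^4$. Condition (ii) holds by Assumption~\ref{ass:ind}.
\end{proof}

From now on let $G$ be 2-connected. If $G$ has no ambiguous set, then $V(G)$ is settled by Lemma~\ref{lem:rigid}, and we are done by Lemma~\ref{lem:all}. Otherwise we embed $G$ in a surface of Euler genus $g$. We fix a critical territory $Y$, its neighbourhood $X$, and an integer $d$ as in Lemma~\ref{lem:genus}. Note that
\[
|X|\le2d+2\le k-3 .
\]

\begin{lemma}\label{lem:inside}
Every connected set $W\subseteq Y$ with $|N(W)|\le|X|$ is settled. In particular, the components of $G[Y]$ are settled.
\end{lemma}

\begin{proof}
Let $v$ be the vertex from Lemma~\ref{lem:territory}(1). If $v\in W$, then $W\setminus\{v\}$ contains no ambiguous set. If $v\notin W$, then $W$ itself contains none. In both cases Lemma~\ref{lem:rigid} applies.
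\end{proof}

We distinguish two cases according to the components outside the territory.

\subsection{Case 1: All outer components are settled}

Suppose every component of $G\setminus(X\cup Y)$ is settled. By Lemma~\ref{lem:inside}, every component of $G\setminus X$ is then settled, and Lemma~\ref{lem:all} shows that $\C^k$ identifies $G$.

\subsection{Case 2: Some outer component is not settled}

Let $C$ be a component of $G\setminus(X\cup Y)$ that is not settled. By Lemma~\ref{lem:genus}(1) and Assumption~\ref{ass:ind}, the logic $\C^{k-2d}$ identifies $G[C]$ under every colouring. Lemma~\ref{lem:induct} therefore implies $|N(C)|>2d$. Since $N(C)\subseteq X$, we get $|X|>2d$.

The set $N(C)$ separates $C$ from $Y$, and $G$ is 2-connected. So we can choose distinct vertices $x,x'\in N(C)$. Let $\bar u$ list $X\setminus\{x,x'\}$. Then $|\bar u|\le2d$.

\begin{lemma}\label{lem:types}
No vertex of $Y$ has the same type over $\bar u$ as $x$ or $x'$.
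\end{lemma}

\begin{proof}
By symmetry, suppose that $z\in Y$ has the same type over $\bar u$ as $x$. Pick $c\in C$. The extension property gives vertices $z'$ and $c'$ with
\[
(G,\bar u,x,x',c)\equiv^k(G,\bar u,z,z',c').
\]
The graph $G\setminus\bar u$ contains three internally disjoint paths from $x$ to $x'$: one through $C$, and one through each of the sets $R$ and $B$ of Lemma~\ref{lem:territory}. Hence no two other vertices separate $x$ from $x'$ in $G\setminus\bar u$. By Fact~\ref{fact:logic}(b), this is expressible with $|\bar u|+5\le k$ variables. So no two other vertices separate $z$ from $z'$ in $G\setminus\bar u$. As $z\in Y$ and $N(Y)\setminus\bar u=\{x,x'\}$, it follows that $z'\in Y\cup\{x,x'\}$. In particular, $C$ contains neither $z$ nor $z'$.

Let $C'$ be the component of $c'$ in $G\setminus(\bar u\cup\{z,z'\})$. By Lemma~\ref{lem:conj}(1), we have $|C'|=|C|$ and $z\in N(C')$. If $C'$ contained $x$ or $x'$, it would also contain all of $C$, which contradicts $|C'|=|C|$. Thus $C'$ avoids $X$. It is connected and adjacent to $z\in Y$, so $C'\subseteq Y$. Moreover $|N(C')|\le|\bar u|+2=|X|$. Hence $C'$ is settled by Lemma~\ref{lem:inside}. By Lemma~\ref{lem:conj}(2), $C$ is settled as well, which is a contradiction.
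\end{proof}

We apply Lemma~\ref{lem:replace} to $\bar u$, $S=\{x,x'\}$, and $Y$. The components of $G[Y]$ are settled by Lemma~\ref{lem:inside}, and they are adjacent to $x$ and $x'$ by Lemma~\ref{lem:territory}(3). Condition (i) is Lemma~\ref{lem:types}. The graph $G^-$ has fewer vertices than $G$, and $\eg(G^-)\le g-d$ by Lemma~\ref{lem:genus}(3). Since
\[
k-|\bar u|\ge2(g-d)+5,
\]
condition (ii) follows from Assumption~\ref{ass:ind}. So $\C^k$ identifies $G$, and Theorem~\ref{thm:main} is proved.\qed

\section{Graphs Without a $K_{3,h}$ Minor}\label{sec:k3h}

Without a surface, the role of the face of a territory is played by a connected subgraph. We grow this subgraph while keeping its boundary small, much as in the proof of the excluded forest theorem~\cite{BRST}.

\begin{assumption}
$h\ge2$, $k=2h+1$, and $G$ is a connected coloured graph without a $K_{3,h}$ minor.
\end{assumption}

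\begin{definition}
A \emph{sector} is a connected set $Y$ with $|N(Y)|\le h$ for which there is a connected set $U$, disjoint from $Y$, that contains exactly one vertex of $N(Y)$ and is adjacent to all the others.
\end{definition}

\begin{lemma}\label{lem:shrink}
Every sector $Y$ has a vertex $v$ with the following property. For each indecomposable ambiguous set $Z\subseteq Y\setminus\{v\}$, there is a set $X'\subseteq N(Z)$ with $|X'\setminus N(Y)|\le h-1$ such that every component of $G\setminus X'$ that meets $Z$ is a sector, is contained in $Y\setminus\{v\}$, and has neighbourhood $X'$.
\end{lemma}

\begin{proof}
Let $X=N(Y)$, let $U$ be as in the definition, and let $U\cap X=\{a\}$. Let $v\in Y$ be a neighbour of $a$. Given $Z$, let $U'$ be the largest connected set with
\[
U\subseteq U'\subseteq U\cup\big((X\cup Y)\setminus(Z\cup N(Z))\big),
\]
and put $X'=N(Z)\cap(U'\cup N(U'))$. Then $X'\cap U'\subseteq\{a\}$. The sets $R$ and $B$ of Lemma~\ref{lem:two}, the set $U'$, and the vertices of $X'\setminus U'$ form a $K_{3,|X'\setminus U'|}$ minor. Hence $|X'\setminus U'|\le h-1$. This gives $|X'|\le h$ and $|X'\setminus X|\le h-1$.

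Every vertex of $X\cup\{v\}$ lies in $U\cup N(U)$ and outside $Z$. By maximality of $U'$, we get $X\cup\{v\}\subseteq U'\cup X'$. Next, no vertex $p\in Y\setminus(U'\cup X')$ is adjacent to a vertex $q\in U'\setminus X'$. Indeed, such a $q$ is not in $N(Z)$, so $p\notin Z$. The maximality of $U'$ would then force $p\in N(Z)$, and hence $p\in X'$.

It follows that every component $Y'$ of $G\setminus X'$ that meets $Z$ is contained in $Y\setminus(U'\cup\{v\})$. It contains a component of $G[Z]$, so $N(Y')=X'$. This set is non-empty because $G$ is connected. If $a\in X'$, then $U'$ shows that $Y'$ is a sector. Otherwise we add any one vertex of $X'$ to $U'$.
\end{proof}

\begin{lemma}\label{lem:sector}
Every sector is $k$-settled.
\end{lemma}

\begin{proof}
We use induction on the size of the sector $Y$. Let $\bar x$ list $X=N(Y)$, and note that $|X|\le h\le k-3$. Suppose that a vertex of $Y$ has the same type over $\bar x$ as a vertex of a component $\hat Y$ of $\hat G\setminus\hat x$ has over $\hat x$. Let $v$ be the vertex from Lemma~\ref{lem:shrink}. By Lemma~\ref{lem:conj}, there is a $\hat v\in\hat Y$ such that $\bar a=\bar xv$ and $\hat a=\hat x\hat v$ have the same type. Let $\beta$ be a bijection given by the extension property for $\bar a$ and $\hat a$. In the rest of this proof, the \emph{label} of a vertex is its value under $\chi_{\bar a}$ or $\chi_{\hat a}$. The map $\beta$ sends $Y$ onto $\hat Y$ and preserves labels.

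Let $D$ consist of $X$ and the vertices of $Y$ whose label is unique in $Y$. In particular, $v\in D$. Define $\hat D$ in the same way, and let $\varphi\colon D\to\hat D$ be the label-preserving bijection. By the extension property and the uniqueness of the labels,
\begin{equation}\label{eq:ext}
(G,\bar a,w,\bar z)\equiv^k(\hat G,\hat a,\beta(w),\varphi(\bar z))
\end{equation}
for all $w\in Y$ and all tuples $\bar z$ from $D$ with $|\bar a|+1+|\bar z|\le k$. In particular, $\varphi$ is an isomorphism from $G[D]$ to $\hat G[\hat D]$.

The label classes of $Y\setminus D$ are the cells of an ambiguous set, unless $Y\subseteq D$. Let $Z$ be the union of the cells in one component of the cell graph, and let $\hat Z=\beta(Z)$. Then $N(Z)\subseteq D$. Labels determine the labels of neighbours, so $N(\hat Z)=\varphi(N(Z))$. It therefore suffices to extend $\varphi$ to an isomorphism from $G[D\cup Z]$ to $\hat G[\hat D\cup\hat Z]$, separately for each $Z$.

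Let $X'\subseteq N(Z)$ be given by Lemma~\ref{lem:shrink}, and let $w\in Z$. Let $Y'$ be the component of $w$ in $G\setminus X'$, and $\hat Y'$ the component of $\beta(w)$ in $\hat G\setminus\varphi(X')$. Since $|\bar a|+1+|X'\setminus X|\le2h+1$, we can apply \eqref{eq:ext} with $\bar z$ listing $X'\setminus X$. The set $Y'$ is a smaller sector than $Y$, so it is $k$-settled. Hence there is an isomorphism
\[
\psi\colon G[Y'\cup X']\to\hat G[\hat Y'\cup\varphi(X')]
\]
that agrees with $\varphi$ on $X'$. The set $Y'$ contains no entry of $\bar a$. By \eqref{eq:ext} and Fact~\ref{fact:logic}(b), the set $\hat Y'$ contains no entry of $\hat a$, and so $\hat Y'\subseteq\hat Y$. Induction on the rounds of colour refinement now shows that $\psi$ preserves labels: on $X'$ it agrees with $\varphi$, and for a vertex of $Y'$ it maps the neighbourhood bijectively onto the neighbourhood of the image. Thus $\psi$ agrees with $\varphi$ wherever both are defined.

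If $X'\ne N(Z)$, then $Y'$ contains a vertex of $N(Z)$. That vertex is adjacent to every component of $G[Z]$, so $Z\subseteq Y'$. Then $\psi$ maps $Z$ onto $\hat Z$ and is the required extension.

If $X'=N(Z)$, then $Y'$ and $\hat Y'$ are the components of $w$ in $G[Z]$ and of $\beta(w)$ in $\hat G[\hat Z]$. We have shown that they are isomorphic over $X'\mapsto\varphi(X')$, for every $w\in Z$. Since $\beta$ is a bijection, each isomorphism type of component occurs equally often in $Z$ and in $\hat Z$. Matching the components gives the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k3h}]
Let $G$ be connected and $a\in V(G)$. Every component of $G\setminus\{a\}$ is a sector, with $U=\{a\}$. By Lemmas~\ref{lem:sector} and~\ref{lem:all}, the logic $\C^{2h+1}$ identifies $G$. Lemmas~\ref{lem:induct} and~\ref{lem:all} extend this to disconnected graphs, and Theorem~\ref{thm:corr} gives the bound $2h$.
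\end{proof}

\section{Concluding Remarks}

We have shown that the WL dimension is at most $2g+4$ for graphs of Euler genus $g$, and at most $2h$ for graphs without a $K_{3,h}$ minor.

We have not reached the bound $2g+3$ suggested in \cite{GK}. The obstacle is a critical territory with $2g+2$ neighbours, for which Lemma~\ref{lem:rigid} needs $2g+5$ variables. Such territories cannot always be avoided. For $K_6$ in the projective plane, every critical territory has two vertices and four neighbours.

Nor have we determined the optimal coefficient of $g$. Known results give the following explicit lower bound. The gadget that the construction of \cite{CFI} uses for a vertex of degree three becomes the Petersen graph if each of its three outer pairs is joined by an edge. So it embeds in a projective plane with three holes, with one outer pair on the boundary of each hole. Joining the holes by cylinders shows that the construction over a connected cubic graph with $n$ vertices has Euler genus at most $2n+2$. Its WL dimension is at least the tree width of the cubic graph, which can be $0.042n$ for large $n$ (see \cite[Section 14]{SS}). The optimal asymptotic coefficient therefore lies between $0.021$ and $2$. To go below $2$ with our method, one would have to determine the neighbours of a territory without individualising almost all of them.

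Finally, the question in \cite{GK} of a good bound for graphs without a $K_\ell$ minor remains open. Our arguments do not answer it, because such graphs can contain arbitrarily large $K_{3,h}$ minors.

\end{document}
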